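\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{nndef}{Definition}
\newtheorem*{nnthm}{Theorem}
\newtheorem*{nnexam}{Example}
\newtheorem*{nnsrem}{Side remarks}
\newenvironment{pf}{\begin{flushleft}\textbf{Proof:}\end{flushleft}\noindent\ignorespaces}{\begin{flushright}\textbf{End of proof.}\end{flushright}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\spg}{\mathrm{Sp}}
\newcommand{\ung}{\mathrm{U}}
\newcommand{\org}{\mathrm{O}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\harm}{\mathcal H}
\newcommand{\pol}{\mathcal P}
\newcommand{\fou}{\mathcal F}
\newcommand{\mon}{\mathcal T}

\begin{document}

\title[Bessel functions and all $K$-types]{Bessel functions and all the $K$-types\\ of degenerate principal series of $\spg(n,\C)$}
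\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute every $K$-finite vector of the degenerate principal series of $\spg(n,\C)$ attached to the Heisenberg parabolic subgroup, in the model obtained by a partial Fourier transform. Mendousse had treated the highest weight vectors of the $K$-types $(l,0)$. We show that the highest weight vector of each $K$-type $(l,l')$ is given by one modified Bessel function, and we give an explicit orthogonal basis of each $K$-type in terms of Hahn polynomials and Bessel functions. Two Bessel functions suffice for any vector of a $K$-type. For unitary parameters, we determine exactly when one suffices.
\end{abstract}

\maketitle

\section{Introduction}

\noindent When a small representation of a reductive group is realised on an $L^2$-space, its $K$-finite vectors tend to become special functions. Modified Bessel functions arise in this way for minimal representations (see \cite{HKM}), for representations attached to Jordan pairs (see \cite{MS}) and for small principal series of $\spg(n,\R)$ (see \cite{KOP}). Often only a few distinguished vectors are known explicitly. In this work we compute all of them for a degenerate principal series of the complex symplectic group.
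\vskip 8pt
\noindent Let $n\geq2$, $G=\spg(n,\C)$ and $K=\spg(n)$. The stabiliser of a line of $\C^{2n}$ is a maximal parabolic subgroup of $G$. Inducing its characters, one obtains representations $\pi_{\mu,\delta}$, with $(\mu,\delta)\in\C\times\Z$. They act on functions on $\C^{2n}\setminus\{0\}$ that satisfy
$$f(cx)=\left(\frac{c}{|c|}\right)^{-\delta}|c|^{-\mu-2n}f(x)\qquad(c\in\C\setminus\{0\}),$$
and they are unitary for $\mu=i\lambda$, $\lambda\in\R$ (see \cite{Gross}). Their $K$-types have multiplicity one and highest weights $(l,l',0,\ldots,0)$, where
$$l'\geq0,\qquad l-l'\geq|\delta|,\qquad l-l'\equiv\delta\ [2]$$
(see \cite{Clare} and \cite{HT}). The corresponding subspaces $V^{l,l'}$ are called \textit{components}. Restriction to the unit sphere gives the \textit{compact picture}. A partial Fourier transform $\fou$ gives the \textit{non-standard picture} of \cite{KOP} and \cite{Clare}, whose vectors are functions of $(s,u,v)\in\C\times\C^{n-1}\times\C^{n-1}$.
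\vskip 8pt
\noindent Mendousse \cite{Men} studied two families of components for $\mu=i\lambda$. In the compact picture he found one vector of $V^{l,l}$ that solves a hypergeometric equation. In the non-standard picture he showed that the highest weight vector of $V^{l,0}$ is an elementary multiple of a Bessel function. Our purpose is to treat all vectors of all components, and to find out how far formulas with a single Bessel function can go.
\vskip 8pt
\noindent The plan is the following:
\begin{itemize}
\item Section 2: we classify, in each component, the harmonic polynomials that are separately homogeneous in the two halves of the coordinates (Theorem \ref{thm-list}).
\item Section 3: we construct a basis of each component in the compact picture, using hypergeometric polynomials (Proposition \ref{prop-basis}).
\item Section 4: we compute the non-standard form of an arbitrary vector (Theorem \ref{thm-general}) and of these bases (Theorem \ref{thm-hahn}).
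\item Section 5: we characterise the vectors whose non-standard form involves only one Bessel function (Theorem \ref{thm-single}).
\end{itemize}
The results can be summarised as follows.

\begin{nnthm}[Main results] \

\noindent Let $(\mu,\delta)\in\C\times\Z$ and let $V^{l,l'}$ be any component of $\pi_{\mu,\delta}$. Set $k=l+l'$, $\alpha=\frac{k-\delta}2$ and $\beta=\frac{k+\delta}2$. Formulas in the non-standard picture are understood for $(s,v)\neq(0,0)$.
\begin{enumerate}
\item In the non-standard picture, a highest weight vector of $V^{l,l'}$ is
\begin{multline*}
\qquad\frac{(-i)^{\alpha}\,\pi^{\mu+\beta+n}\;\overline s^{\,\alpha-l'}\,(2\overline{v_1}-\overline s\,\overline{u_1})^{l'}}{2^{\frac{\mu+k}2+1}\,\Gamma\left(\frac{\mu+k}2+n\right)}
\left(\frac{\sqrt{|s|^2+4\Vert v\Vert^2}}{\pi\sqrt{1+\Vert u\Vert^2}}\right)^{\frac{\mu+\delta}2}\\
\times K_{\frac{\mu+\delta}2}\left(\pi\sqrt{1+\Vert u\Vert^2}\sqrt{|s|^2+4\Vert v\Vert^2}\right).
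\end{multline*}
\item Every vector of $V^{l,l'}$ is given by the finite sum \eqref{eq-general}. This sum reduces to two terms, which involve $K_{\frac{\mu+\delta}2}$ and $K_{\frac{\mu+\delta}2+1}$.
\item In the compact picture, $V^{l,l'}$ has the orthogonal basis \eqref{eq-basis}, built from polynomial solutions of equations
$$\qquad\tau(1-\tau)\varphi''+\big(A-(A+B)\tau\big)\varphi'+j(j+A+B-1)\varphi=0.$$
Its non-standard form \eqref{eq-hahn} is obtained by replacing each of these polynomials with a Hahn polynomial in Euler operators, acting on a monomial times a Bessel function. For $\mu=i\lambda$ this gives an explicit orthonormal basis of $L^2(\C^{2n-1})$ adapted to the $K$-types.
\item Let $\mu=i\lambda$, with $\lambda\neq0$ or $\delta$ odd. A non-zero vector of $V^{l,l'}$ is given by a single Bessel function, in the sense of Section \ref{sec-single}, if and only if its harmonic polynomial $P(z,w)$ on $\C^n\times\C^n$ is homogeneous in $w$. These polynomials are described by four explicit families (Theorem \ref{thm-list}). For $\lambda=0$ and $\delta$ even, a slightly wider criterion holds (Theorem \ref{thm-single}).
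\end{enumerate}
\end{nnthm}

\noindent The two parts of the main theorem of \cite{Men} are one basis vector in the case $l=l'$ of Item (3), and the case $l'=0$ of Item (1).
\vskip 8pt
\noindent Several of our tools come from earlier work. Separation of variables on the quaternionic sphere is classical (see \cite{PR}, \cite{JW}, \cite{VK} and \cite{ACMM}). We claim no novelty for Section 3, which puts it in the form we need. Writing homogeneous functions as integrals of Gaussians is the standard way to compute Whittaker functions of $\mathrm{GL}(2,\C)$ (see \cite{JL}). In that setting, which corresponds to $n=1$, finite sums of Bessel functions are known for all $K$-types (see \cite{BM}). The passage from Jacobi to Hahn polynomials goes back to Bateman and Pasternack; see \cite{Koe}, and \cite{GAA} for several variables. Section 2 rests on a theorem of Kashiwara and Vergne \cite{KV}. To our knowledge, the non-standard formulas beyond the case of \cite{Men} are new, as are Theorems \ref{thm-list} and \ref{thm-single}.

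\section{$K$-type structure}

\subsection{Harmonic polynomials and right action of $\spg(1)$}
\
\vskip 8pt
\noindent Points of $\C^{2n}$ are written $x=(z,w)\in\C^n\times\C^n$, and $\langle z,w\rangle=\sum_r z_rw_r$. Polynomials and degrees refer to the underlying real coordinates, unless stated otherwise. We put
$$\Delta_z=\langle\partial_z,\partial_{\bar z}\rangle,\qquad\Delta_w=\langle\partial_w,\partial_{\bar w}\rangle.$$
Let $\harm^k(\C^N)$ be the space of harmonic homogeneous polynomials of degree $k$ on $\C^N$, with the norm
$$\Vert P\Vert^2=\pi^{-N}\int_{\C^N}|P(x)|^2e^{-\Vert x\Vert^2}dx.$$
This is $\Gamma(k+N)/\Gamma(N)$ times the mean of $|P|^2$ on the unit sphere. To any homogeneous polynomial $P$ of degree $k$ on $\C^{2n}$ we attach
\begin{equation}\label{eq-fP}
f_P(x)=P(x)\,\Vert x\Vert^{-2\sigma},\qquad\sigma=n+\frac{\mu+k}2.
\end{equation}
Right multiplication by unit quaternions on $\mathbb H^n\simeq\C^{2n}$ commutes with $K$. Its complexified differential is spanned by the $\sla_2$-triple
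$$E=\langle w,\partial_{\bar z}\rangle-\langle z,\partial_{\bar w}\rangle,\qquad F=\langle\bar z,\partial_w\rangle-\langle\bar w,\partial_z\rangle,\qquad H=[E,F].$$
Set $\Omega=H^2+2EF+2FE$. Under $K\times\spg(1)$, the space $\harm^k(\C^{2n})$ is the multiplicity free sum of the modules of highest weights $(l,l',0,\ldots,0)$ and $l-l'$, where $l+l'=k$ and $l\geq l'\geq0$ (see \cite{HT}, or Section 2 of \cite{Men}). Given a component, we always write
$$k=l+l',\qquad L=l-l',\qquad\alpha=\tfrac{k-\delta}2,\qquad\beta=\tfrac{k+\delta}2.$$
Then $V^{l,l'}=\{f_P\;/\;P\in\pol^{l,l'}\}$, where
\begin{equation}\label{eq-component}
\pol^{l,l'}=\big\{P\in\harm^k(\C^{2n})\;/\;HP=-\delta P,\ \ \Omega P=L(L+2)P\big\}.
\end{equation}
By Proposition 2.1 of \cite{Men}, a highest weight vector of $\pol^{l,l'}$ is
\begin{equation}\label{eq-hwv}
w_1^{\alpha-l'}\,\bar z_1^{\,\beta-l'}\,(w_2\bar z_1-w_1\bar z_2)^{l'}.
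\end{equation}

\subsection{Two commuting copies of $\sla_2$}
\
\vskip 8pt
\noindent Regard $X_1=w$, $X_2=\bar z$, $Y_1=z$ and $Y_2=-\bar w$ as independent vector variables, and set
\begin{align*}
E_1&=\langle X_1,\partial_{X_2}\rangle,&F_1&=\langle X_2,\partial_{X_1}\rangle,&H_1&=[E_1,F_1],\\
E_2&=\langle Y_1,\partial_{Y_2}\rangle,&F_2&=\langle Y_2,\partial_{Y_1}\rangle,&H_2&=[E_2,F_2].
\end{align*}
These two triples commute, and their sum is $(E,F,H)$. A polynomial has \textit{weight} $(h_1,h_2)$ if these are its eigenvalues for $H_1$ and $H_2$. It has \textit{type} $(p,q)$ if it lies in the isotypic subspace of highest weight $(p,q)$.
\vskip 8pt
\noindent For $a,b\in\{1,2\}$, put $\Delta_{ab}=\langle\partial_{X_a},\partial_{Y_b}\rangle$ and $\omega_{ab}=\langle X_a,Y_b\rangle$. Thus $\Delta_{21}=\Delta_z$ and $\Delta_{12}=-\Delta_w$. The $\Delta_{ab}$ span a module of type $(1,1)$:
\begin{equation}\label{eq-comm1}
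\begin{aligned}
{}[\Delta_{1b},E_1]&=\Delta_{2b},&\qquad[\Delta_{2b},F_1]&=\Delta_{1b},\\
[\Delta_{a1},E_2]&=\Delta_{a2},&[\Delta_{a2},F_2]&=\Delta_{a1},
\end{aligned}
\end{equation}
and their other brackets with $E_1,F_1,E_2,F_2$ vanish. The Leibniz rule also gives
\begin{equation}\label{eq-comm2}
\begin{gathered}
{}[\Delta_{12},\omega_{11}]=E_2,\qquad[\Delta_{21},\omega_{11}]=E_1,\qquad[\Delta_{22},\omega_{11}]=0,\\
[\Delta_{12},\omega_{22}]=F_1,\qquad[\Delta_{21},\omega_{22}]=F_2,\\
[\Delta_{22},\omega_{22}]=n+\langle X_2,\partial_{X_2}\rangle+\langle Y_2,\partial_{Y_2}\rangle.
\end{gathered}
\end{equation}
The quaternion $j$ acts by $\iota P(z,w)=P(-\bar w,\bar z)$. This is the product of the Weyl elements of the two triples, and conjugation by $\iota$ exchanges $\Delta_{11}$ and $\Delta_{22}$. All these operators commute with the subgroup $\ung(n)$ of $K$ that acts by $(z,w)\mapsto(gz,\bar gw)$.
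\vskip 8pt
\noindent A polynomial is \textit{pluriharmonic} if the four $\Delta_{ab}$ annihilate it. The determinants
$$D_X=w_2\bar z_1-w_1\bar z_2,\qquad D_Y=z_{n-1}\bar w_n-z_n\bar w_{n-1}$$
are invariant under both triples. We call $(p,q,c,d)\in\N^4$ \textit{admissible} if the partitions $(p+c,c)$ and $(q+d,d)$ have together at most $n$ non-zero parts. This is automatic for $n\geq4$.

\begin{prop}[Kashiwara and Vergne \cite{KV}, Chapter III]\label{prop-KV}
As a module over $\ung(n)$ and the two triples, the space of pluriharmonic polynomials is generated by the polynomials $w_1^pz_n^qD_X^cD_Y^d$ with $(p,q,c,d)$ admissible. Such a generator has type and weight $(p,q)$.
\end{prop}

\begin{prop}\label{prop-W}
Let $W$ be the common kernel of $E_1$, $E_2$, $\Delta_{12}$ and $\Delta_{21}$, and let $W_0$ be its subspace of pluriharmonic elements. Then $W=\sum_{t\geq0}\omega_{11}^tW_0$.
\end{prop}
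\begin{pf}
By \eqref{eq-comm1}, $\Delta_{22}$ vanishes on $W$, so $W_0=W\cap\ker\Delta_{11}$. By \eqref{eq-comm1} and \eqref{eq-comm2}, the graded space $W$ is stable under $\Delta_{11}$ and under multiplication by $\omega_{11}$. These two operators are adjoint for the Fischer inner product. Hence $W=W_0\oplus\omega_{11}W$, and we conclude by induction on the degree.
\end{pf}

\subsection{Bihomogeneous vectors}
\
\begin{nndef}
A polynomial is bihomogeneous of excess $e$ if it is homogeneous of some degree $a$ in $z$ and of some degree $b$ in $w$, with $a-b=e$.
\end{nndef}
\noindent A harmonic bihomogeneous polynomial $P$ satisfies $\Delta_zP=\Delta_wP=0$, because these two terms have different degrees in $w$.

\begin{thm}\label{thm-list}
The bihomogeneous elements of excess $e$ of $\pol^{l,l'}$ are the linear combinations of $\ung(n)$-translates of those polynomials below that have excess $e$.
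\begin{itemize}
\item[(a)] $w_1^{\alpha-l'}\bar z_1^{\,\beta-l'}D_X^cD_Y^d$, with $c+d=l'$ and $(L,0,c,d)$ admissible. The excess is $\delta$.
\item[(b)] $z_n^{\alpha-l'}\bar w_n^{\,\beta-l'}D_X^cD_Y^d$, with $c+d=l'$ and $(0,L,c,d)$ admissible. The excess is $-\delta$.
\item[(c)] If $\delta=-L$: $\langle z,w\rangle^t\,w_1^pz_n^qD_X^cD_Y^d$, with $p+q+2t=L$, $c+d=l'$ and $(p,q,c,d)$ admissible. The excess is $q-p$. If $\delta=L$: the images of these polynomials under $\iota$, of excess $p-q$.
\item[(d)] If $\delta=0$ and $L=2$: $\big(\langle z,w\rangle\bar z_1\bar w_n-\overline{\langle z,w\rangle}w_1z_n\big)D_X^cD_Y^d$, with $c+d=l'-1$ and $(1,1,c,d)$ admissible. The excess is $0$.
\end{itemize}
\end{thm}
\begin{pf}
\textit{Step 1: the listed polynomials lie in $\pol^{l,l'}$.} For (a), (b) and (c), this follows from \eqref{eq-component} and Propositions \ref{prop-KV} and \ref{prop-W}. For (d), let $T\in W_0$ have weight $(1,1)$ and degree $2l'$, and set
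$$Q(T)=\omega_{11}F_1F_2T-\omega_{22}T.$$
The total degree of $T$ in $X_2$ and $Y_2$ is $l'-1$. So \eqref{eq-comm2} gives
\begin{equation}\label{eq-Q}
\Delta_{12}Q(T)=\Delta_{21}Q(T)=0,\qquad\Delta_{22}Q(T)=-(n+l'-1)T.
\end{equation}
Under $(E,F,H)$, both $\omega_{11}$ and $T$ are highest weight vectors of weight $2$, and $2Q(T)=\omega_{11}F^2T-(F^2\omega_{11})T$. The exterior square of the three-dimensional module is again that module, so $\Omega Q(T)=8Q(T)$. By Proposition \ref{prop-KV}, the polynomials $Q(T)$ form exactly the span of the translates of family (d).
\vskip 8pt
\noindent\textit{Step 2: possible types.} Conversely, let $P\in\pol^{l,l'}$ be bihomogeneous of excess $e$. Then $\Delta_{12}P=\Delta_{21}P=0$, and $P$ has a weight $(h_1,h_2)$, given by $h_1+h_2=-\delta$ and $h_2-h_1=e$. In terms of the Casimir operators of the two triples,
$$\Omega=\Omega_1+\Omega_2+2H_1H_2+4E_1F_2+4F_1E_2.$$
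Comparing weights in $\Omega P=L(L+2)P$ gives $E_1F_2P=F_1E_2P=0$. The same equations hold for the part of $P$ of each type $(p,q)$. If this part is non-zero, it follows that
$$(h_1=p\ \text{ or }\ h_2=-q)\qquad\text{and}\qquad(h_1=-p\ \text{ or }\ h_2=q).$$
Thus $p=0$, or $q=0$, or $(h_1,h_2)=\pm(p,q)$. In each case the part generates under $(E,F,H)$ a module of highest weight $p+q$. Hence $p+q=L$.
\vskip 8pt
\noindent\textit{Step 3: the case $L=|\delta|$.} Applying $\iota$ if needed, we may assume $\delta=-L$. Then $h_1+h_2=p+q$ forces $(h_1,h_2)=(p,q)$. So $P\in W$, and Propositions \ref{prop-KV} and \ref{prop-W} give family (c).
\vskip 8pt
\noindent\textit{Step 4: the case $L>|\delta|$.} Now $P=P_1+P_2$, with $P_1$ of type $(L,0)$ and $P_2$ of type $(0,L)$. If $P$ is pluriharmonic, so are $P_1$ and $P_2$, and Proposition \ref{prop-KV} gives families (a) and (b).

Suppose $\delta\neq0$. Since $P_1\neq0$ requires $h_2=0$ and $P_2\neq0$ requires $h_1=0$, one of them vanishes. So one of the triples annihilates $P$, and \eqref{eq-comm1} shows that $P$ is pluriharmonic.

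Suppose $\delta=0$. Then $P$ has weight $(0,0)$, $E_1E_2P=0$ and $\iota P=(-1)^{L/2}P$. Set $T=\Delta_{22}P$. We have $\Delta_{11}P=(-1)^{L/2}\iota T$, so $P$ is pluriharmonic if $T=0$. Assume $T\neq0$. By \eqref{eq-comm1},
$$T=\Delta_{12}E_1P=\Delta_{21}E_2P.$$
As $E_2$ commutes with $\Delta_{12}$ and $E_1$ with $\Delta_{21}$, we get $E_2T=E_1T=0$. Therefore $T$ belongs to $W$ and has weight and type $(1,1)$. But $\Delta_{22}P$ only involves the types $(L\pm1,1)$ and $(1,L\pm1)$. This forces $L=2$.

The polynomial $\Delta_{11}T\in W$ has weight $(0,0)$. It is therefore invariant under both triples, hence under $\iota$. On the other hand, $\iota$ commutes with $\Delta_{11}\Delta_{22}$ and $\iota P=-P$. So $\Delta_{11}T=0$, that is, $T\in W_0$. By Step 1 and \eqref{eq-Q}, $P+Q(T)/(n+l'-1)$ is a bihomogeneous element of $\pol^{l,l'}$ annihilated by $\Delta_{22}$. We have just seen that such an element is pluriharmonic. Thus $P$ comes from families (a), (b) and (d).
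\end{pf}

\section{Compact picture and hypergeometric equations}

\subsection{Separation of variables}
\
\vskip 8pt
\noindent Write $(A)_p=A(A+1)\cdots(A+p-1)$. For integers $A,B\geq1$ and $j\geq0$, define
$$c_j^{A,B}=\frac{\binom{2j+A+B-2}{j}}{(A)_j(B)_j},\qquad
\Phi_j^{A,B}(X,Y)=\frac1{\sqrt{c_j^{A,B}}}\sum_{p+q=j}\frac{X^p(-Y)^q}{p!\,q!\,(A)_p(B)_q}.$$
The function $\varphi(\tau)=\Phi_j^{A,B}(\tau,1-\tau)$ is a Jacobi polynomial (see the appendix). It satisfies
\begin{equation}\label{eq-ode}
\tau(1-\tau)\varphi''+\big(A-(A+B)\tau\big)\varphi'+j(j+A+B-1)\varphi=0.
\end{equation}

\begin{prop}\label{prop-sep}
The maps
$$h\otimes h'\longmapsto h(x)\,h'(x')\,\Phi_j^{a+N,\,b+N'}(\Vert x\Vert^2,\Vert x'\Vert^2)$$
define a unitary, $\org(2N)\times\org(2N')$-equivariant isomorphism
$$\bigoplus_{a+b+2j=k}\harm^a(\C^N)\otimes\harm^b(\C^{N'})\longrightarrow\harm^k(\C^{N+N'}).$$
\end{prop}
\begin{pf}
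Every polynomial is a sum of terms $h(x)h'(x')g(\Vert x\Vert^2,\Vert x'\Vert^2)$ with $h,h'$ harmonic, and the sum is unique once bases of harmonic polynomials are chosen. For $h\in\harm^a(\C^N)$, $A=a+N$ and $p\geq1$,
\begin{equation}\label{eq-laplace}
\langle\partial_x,\partial_{\bar x}\rangle\,\frac{h(x)\Vert x\Vert^{2p}}{p!\,(A)_p}=\frac{h(x)\Vert x\Vert^{2p-2}}{(p-1)!\,(A)_{p-1}}.
\end{equation}
So, for $g$ homogeneous of degree $j$, harmonicity means that $g$ is a multiple of $\Phi_j^{a+N,b+N'}$. This proves bijectivity. Distinct pairs $(a,b)$ give orthogonal subspaces. Polar coordinates in $x$ and $x'$, together with \eqref{eq-jacobi-norm}, show that each map is isometric.
\end{pf}

\subsection{One quaternionic coordinate}\label{subsec-one}
\
\vskip 8pt
\noindent In this subsection $(z,w)\in\C^2$. Let $I_k=\{-k,-k+2,\ldots,k\}$. For $m,h\in I_k$, put $a=\frac{|h-m|}2$ and $b=\frac{|h+m|}2$, and set
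$$M_{m,h}=\frac{\tilde z^{\,a}\,\tilde w^{\,b}}{\sqrt{a!\,b!}},\qquad
\tilde z=\begin{cases}z&\text{if }h\geq m,\\ \bar z&\text{otherwise,}\end{cases}\qquad
\tilde w=\begin{cases}w&\text{if }h\geq-m,\\ -\bar w&\text{otherwise.}\end{cases}$$
By Proposition \ref{prop-sep}, the polynomials
$$Z^k_{m,h}=M_{m,h}\,\Phi^{a+1,b+1}_{(k-a-b)/2}(|z|^2,|w|^2)$$
form an orthonormal basis of $\harm^k(\C^2)$, and $HZ^k_{m,h}=hZ^k_{m,h}$.
\vskip 8pt
\noindent The polynomial $(w\xi+\bar z)^{\frac{k+m}2}(z\xi-\bar w)^{\frac{k-m}2}$ is harmonic for every $\xi$, and $E$ acts on it as $\partial/\partial\xi$. Its coefficient of $\xi^{\frac{k+h}2}$ is $M_{m,h}$ times a polynomial in $|z|^2$ and $-|w|^2$ with positive coefficients. That coefficient is thus a positive multiple of $Z^k_{m,h}$. So $EZ^k_{m,h}$ is a positive multiple of $Z^k_{m,h+2}$ for $h<k$, and vanishes for $h=k$. In other words, for each $m$ the family $(Z^k_{m,h})_{h\in I_k}$ is a standard orthonormal basis of an irreducible $\spg(1)$-module, with the Condon--Shortley phases.

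\subsection{A basis of each component}
\
\begin{nndef}
A pattern for $(l,l')$ is a family of integers $\Pi=(k_r,m_r,j_r,L_r)_{1\leq r\leq n}$ such that:
\begin{itemize}
\item $k_r\geq0$, $j_r\geq0$, $m_r\in I_{k_r}$, $j_n=0$ and $L_n=k_n$;
\item $L_r\in\{|k_r-L_{r+1}|,\,|k_r-L_{r+1}|+2,\,\ldots,\,k_r+L_{r+1}\}$ for $r<n$;
\item $L_1=l-l'$ and $\sum_r(k_r+2j_r)=l+l'$.
\end{itemize}
\end{nndef}
\noindent Fix a pattern and put $B_r=\sum_{t>r}(k_t+2j_t+2)$. Let $\mathbf h=(h_1,\ldots,h_n)$ run over the elements of $I_{k_1}\times\cdots\times I_{k_n}$ whose sum is $-\delta$. For each of them, set
$$a_r=\tfrac{|h_r-m_r|}2,\quad b_r=\tfrac{|h_r+m_r|}2,\quad g_r=\tfrac{k_r-a_r-b_r}2,\quad M_{\mathbf h}=\prod_{r=1}^nM_{m_r,h_r}(z_r,w_r).$$
With the usual Clebsch--Gordan coefficients of $\mathrm{SU}(2)$, set also
$$C_{\mathbf h}=\prod_{r=1}^{n-1}\Big\langle\tfrac{k_r}2,\tfrac{h_r}2\,;\,\tfrac{L_{r+1}}2,\tfrac{h_{r+1}+\cdots+h_n}2\,\Big|\,\tfrac{L_r}2,\tfrac{h_r+\cdots+h_n}2\Big\rangle.$$
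Writing $\tau_r=|z_r|^2+|w_r|^2$, we define
\begin{multline}\label{eq-basis}
P_\Pi=\prod_{r=1}^{n-1}\Phi_{j_r}^{k_r+2,B_r}(\tau_r,\tau_{r+1}+\cdots+\tau_n)\\
\times\sum_{\mathbf h}C_{\mathbf h}\prod_{r=1}^n\Phi_{g_r}^{a_r+1,b_r+1}(|z_r|^2,|w_r|^2)\;M_{\mathbf h}(z,w).
\end{multline}

\begin{prop}\label{prop-basis}
The polynomials $P_\Pi$ form an orthonormal basis of $\pol^{l,l'}$.
\end{prop}
\begin{pf}
Apply Proposition \ref{prop-sep} to split off $(z_1,w_1)$, then $(z_2,w_2)$, and so on. Multiplication by the first product in \eqref{eq-basis} then gives a unitary isomorphism
$$\bigoplus_{\sum_r(k_r+2j_r)=k}\harm^{k_1}(\C^2)\otimes\cdots\otimes\harm^{k_n}(\C^2)\longrightarrow\harm^k(\C^{2n}),$$
which commutes with $\spg(1)$. By Section \ref{subsec-one}, fixing the $m_r$ selects a tensor product of irreducible modules of highest weights $k_1,\ldots,k_n$. The sums over $\mathbf h$ are the vectors obtained by coupling these factors from right to left. As $L_2,\ldots,L_{n-1}$ vary, they form an orthonormal basis of the subspace where $H=-\delta$ and $\Omega=L(L+2)$. We conclude by \eqref{eq-component}.
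\end{pf}

\begin{nnexam}
For $l=l'$, take all $k_r=0$ and $j_1=l$. On the sphere, $P_\Pi=\Phi_l^{2,2n-2}(\tau_1,1-\tau_1)$. This is the bi-invariant vector of \cite{Men}, and \eqref{eq-ode} is the equation found there.
\end{nnexam}

\section{Non-standard picture and modified Bessel functions}

\subsection{The partial Fourier transform}
\
\vskip 8pt
\noindent With the conventions of \cite{Men}, the non-standard form of a vector $f$ is
$$\fou f(s,u,v)=\int_{\C\times\C^{n-1}}f(1,u,2\tau,\xi)\,e^{-2i\pi\mathrm{Re}(s\tau+\langle v,\xi\rangle)}\,d\tau\,d\xi.$$
It is convenient to let $z_1$ vary. For $z\neq0$, set
$$\widehat f(z,\zeta)=\pi^{-n}\int_{\C^n}f(z,w)\,e^{-2i\,w\cdot\zeta}\,dw,$$
where $w\cdot\zeta=\mathrm{Re}\langle w,\bar\zeta\rangle$ is the Euclidean scalar product. Then
\begin{equation}\label{eq-dictionary}
\fou f(s,u,v)=\frac{\pi^n}4\,\widehat f(z,\zeta),\qquad z=(1,u),\quad\zeta=\pi\left(\frac{\bar s}2,\bar v\right).
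\end{equation}
For $f=f_P$, these integrals converge absolutely when $\mathrm{Re}\,\mu>0$. For any $\mu$, they make sense as Fourier transforms of tempered distributions in $w$, and we compute their restrictions to $\zeta\neq0$. For $\mu=i\lambda$ the function $f_P(z,\cdot)$ is square integrable, so this restriction is the whole transform. In that case the Plancherel formula and the Fubini--Study volume form give, for $P\in\pol^{l,l'}$,
\begin{equation}\label{eq-norm}
\Vert\fou f_P\Vert^2_{L^2(\C^{2n-1})}=\frac14\int_{\C^{2n-1}}|f_P(1,x')|^2dx'=\frac{\pi^{2n-1}}{4\,\Gamma(k+2n)}\,\Vert P\Vert^2.
\end{equation}
For $\nu\in\C$ and $z,\zeta\neq0$, we use the kernels (see \eqref{eq-K-integral})
\begin{equation}\label{eq-kappa}
\kappa_\nu(z,\zeta)=\int_0^\infty t^{\nu-1}e^{-t\Vert z\Vert^2-\Vert\zeta\Vert^2/t}\,dt=2\left(\frac{\Vert\zeta\Vert}{\Vert z\Vert}\right)^{\nu}K_\nu(2\Vert z\Vert\Vert\zeta\Vert).
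\end{equation}
Integration by parts shows that
\begin{equation}\label{eq-rec}
\Vert z\Vert^2\kappa_{\nu+1}=\nu\,\kappa_\nu+\Vert\zeta\Vert^2\kappa_{\nu-1}.
\end{equation}

\subsection{Transform of an arbitrary vector}
\
\begin{thm}\label{thm-general}
Let $P$ be a homogeneous polynomial of degree $k$ on $\C^{2n}$, and let $P_b$ be its part of degree $b$ in $w$. For all $\mu\in\C$ and $z,\zeta\neq0$,
\begin{equation}\label{eq-general}
\widehat{f_P}(z,\zeta)=\frac1{\Gamma(\sigma)}\sum_{b=0}^k\ \sum_{0\leq2p\leq b}\frac{(-i)^{b-2p}}{p!}\,(\Delta_w^pP_b)(z,\zeta)\;\kappa_{\frac{\mu+k}2-b+p}(z,\zeta).
\end{equation}
\end{thm}
\begin{pf}
For $t>0$, averaging a polynomial over translations with the density $(t/\pi)^ne^{-t\Vert w\Vert^2}$ amounts to applying $\exp(\Delta_w/t)$. Completing the square in the real coordinates of $w$ moves the centre of the Gaussian to the point $-i\zeta/t$ of the complexification of $\R^{2n}$. Since $\Delta_w^pP_b$ has degree $b-2p$ in $w$, we obtain
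\begin{multline*}
\pi^{-n}\int_{\C^n}P_b(z,w)\,e^{-t\Vert w\Vert^2-2i\,w\cdot\zeta}\,dw\\
=t^{-n}e^{-\Vert\zeta\Vert^2/t}\sum_p\frac{t^{-p}}{p!}\left(\frac{-i}t\right)^{b-2p}(\Delta_w^pP_b)(z,\zeta).
\end{multline*}
Suppose $\mathrm{Re}\,\mu>0$. Multiply by $t^{\sigma-1}e^{-t\Vert z\Vert^2}$ and integrate in $t$. Fubini's theorem applies, and $\int_0^\infty t^{\sigma-1}e^{-t\Vert x\Vert^2}dt=\Gamma(\sigma)\Vert x\Vert^{-2\sigma}$. This gives \eqref{eq-general}. When paired with a test function supported in $\zeta\neq0$, both sides are entire in $\mu$. So the formula holds for every $\mu$.
\end{pf}

\noindent When $\Delta_wP=0$ and $P=P_b$, only one term remains:

\begin{cor}\label{cor-one}
If $P$ is harmonic and bihomogeneous, of excess $e$ and of degree $b$ in $w$, then
$$\widehat{f_P}(z,\zeta)=\frac{(-i)^b}{\Gamma(\sigma)}\,P(z,\zeta)\,\kappa_{\frac{\mu+e}2}(z,\zeta).$$
\end{cor}

\noindent This applies to all the polynomials of Theorem \ref{thm-list}. For the highest weight vector \eqref{eq-hwv}, we have $b=\alpha$ and $e=\delta$. In the coordinates \eqref{eq-dictionary},
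$$P(z,\zeta)=\left(\frac\pi2\right)^{\alpha}\overline s^{\,\alpha-l'}(2\overline{v_1}-\overline s\,\overline{u_1})^{l'},\qquad\Vert\zeta\Vert=\frac\pi2\sqrt{|s|^2+4\Vert v\Vert^2}.$$
Substitution into \eqref{eq-kappa} proves Item (1) of the main results.
\vskip 8pt
\noindent Let $\mathcal A$ be the ring generated by the polynomials in $(z,\zeta)$ and by $\Vert z\Vert^{-2}$ and $\Vert\zeta\Vert^{-2}$. The next statement completes Item (2).

\begin{cor}\label{cor-two}
For $P\in\pol^{l,l'}$ and $\rho\in\frac{\mu+\delta}2+\Z$, there are unique $R_0,R_1\in\mathcal A$ such that $\widehat{f_P}=R_0\,\kappa_\rho+R_1\,\kappa_{\rho+1}$. More precisely, for each $z\neq0$ the functions $\kappa_\rho(z,\cdot)$ and $\kappa_{\rho+1}(z,\cdot)$ are linearly independent over the rational functions of $\zeta$.
\end{cor}
\begin{pf}
Since $k\equiv\delta\ [2]$, existence follows from \eqref{eq-general} and \eqref{eq-rec}. If $\kappa_{\rho+1}/\kappa_\rho$ were rational in $\zeta$, its restriction to a generic real line $t\mapsto t\zeta_0$ would be rational in $t$. But by \eqref{eq-K-infinity} this restriction is equivalent to $|t|\,\Vert\zeta_0\Vert/\Vert z\Vert$ as $t\to\pm\infty$, which no rational function is.
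\end{pf}

\subsection{Transform of the bases}
\
\vskip 8pt
\noindent Expanding \eqref{eq-basis} and applying \eqref{eq-general} would lose its product structure. To keep it, we introduce the Hahn polynomials, in the two-variable form
$$\Psi_j^{A,B}(X,Y)=\frac1{\sqrt{c_j^{A,B}}}\sum_{p+q=j}\frac{(-1)^q\left(\frac A2+X\right)_p\left(\frac B2+Y\right)_q}{p!\,q!\,(A)_p(B)_q},$$
and the commuting Euler operators
$$\vartheta_r=-\tfrac12\left(z_r\partial_{z_r}+\bar z_r\partial_{\bar z_r}+1\right),\qquad\vartheta'_r=\tfrac12\left(\zeta_r\partial_{\zeta_r}+\bar\zeta_r\partial_{\bar\zeta_r}+1\right).$$
We write $\Theta_r=\vartheta_r+\vartheta'_r$.

\begin{thm}\label{thm-hahn}
Let $\Pi$ be a pattern for $(l,l')$. For each $\mathbf h$, put $a=\sum_ra_r$ and $b=\sum_rb_r$. For all $\mu\in\C$ and $z,\zeta\neq0$,
\begin{multline}\label{eq-hahn}
\widehat{f_{P_\Pi}}=\frac1{\Gamma(\sigma)}\prod_{r=1}^{n-1}\Psi_{j_r}^{k_r+2,B_r}(\Theta_r,\Theta_{r+1}+\cdots+\Theta_n)\\
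\sum_{\mathbf h}(-i)^b\,C_{\mathbf h}\prod_{r=1}^n\Psi_{g_r}^{a_r+1,b_r+1}(\vartheta_r,\vartheta'_r)\Big[M_{\mathbf h}(z,\zeta)\,\kappa_{\frac{\mu+a-b}2}(z,\zeta)\Big].
\end{multline}
For $\mu=i\lambda$, the functions $2\pi^{\frac12-n}\sqrt{\Gamma(k+2n)}\;\fou f_{P_\Pi}$ form an orthonormal basis of $\fou V^{l,l'}$. As $(l,l')$ varies, they form an orthonormal basis of $L^2(\C^{2n-1})$.
\end{thm}
\begin{pf}
As before, it suffices to prove \eqref{eq-hahn} for $\mathrm{Re}\,\mu>0$. For a homogeneous polynomial $P$, write $G_P=\Gamma(\sigma)f_P$, with $\sigma$ attached to the degree of $P$ by \eqref{eq-fP}.

Let $x'$ be a group of $N'$ of the $2n$ complex coordinates. Let $\mathcal E'$ be its real Euler operator and put $\theta'=-\frac12(\mathcal E'+N')$. If $P$ is homogeneous of degree $A-N'$ in $x'$, differentiation gives
$$\left(\tfrac A2+\theta'\right)G_P=\sigma\,\Gamma(\sigma)\,\Vert x'\Vert^2P\,\Vert x\Vert^{-2\sigma-2}=G_{\Vert x'\Vert^2P}.$$
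Multiplication by $\Vert x'\Vert^2$ raises $A/2$ by $1$. Hence $(\frac A2+\theta')_p\,G_P=G_{\Vert x'\Vert^{2p}P}$. Let $x''$ be a disjoint group of $N''$ coordinates, in which $P$ is homogeneous of degree $B-N''$. Then
\begin{equation}\label{eq-rule}
\Psi_j^{A,B}(\theta',\theta'')\,G_P=G_{\widetilde P},\qquad\widetilde P=\Phi_j^{A,B}(\Vert x'\Vert^2,\Vert x''\Vert^2)\,P.
\end{equation}

Start from $P=M_{\mathbf h}$. First apply \eqref{eq-rule} with $x'=z_r$ and $x''=w_r$, for each $r$. Then apply it with $x'=(z_r,w_r)$ and $x''=(z_t,w_t)_{t>r}$, for $r=n-1,\ldots,1$ in this order. Just before step $r$ of this second series, the polynomial has degree $k_r$ in $x'$ and degree $B_r-2(n-r)$ in $x''$. So the parameters are exactly those of \eqref{eq-basis}.

Now take the Fourier transform. It leaves $\vartheta_r$ unchanged and turns $-\frac12(w_r\partial_{w_r}+\bar w_r\partial_{\bar w_r}+1)$ into $\vartheta'_r$. The monomial $M_{\mathbf h}$ is harmonic and bihomogeneous, so Corollary \ref{cor-one} gives
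$$\widehat{G_{M_{\mathbf h}}}=(-i)^b\,M_{\mathbf h}(z,\zeta)\,\kappa_{\frac{\mu+a-b}2}.$$
Summing over $\mathbf h$ proves \eqref{eq-hahn}. The last assertions follow from Proposition \ref{prop-basis}, from \eqref{eq-norm}, and from the density of the $K$-finite vectors.
\end{pf}
\noindent Item (3) of the main results is now proved.

\begin{nnexam}
Let $P$ be the bi-invariant vector of $\pol^{l,l}$ from Section 3, and put $\Theta=\Theta_2+\cdots+\Theta_n$. By \eqref{eq-kappa}, $(\Theta_1+\Theta)\kappa_\nu=\nu\kappa_\nu$. Therefore
$$\widehat{f_P}=\frac1{\Gamma\left(n+l+\frac\mu2\right)}\,\Psi_l^{2,2n-2}\left(\tfrac\mu2-\Theta,\Theta\right)\kappa_{\frac\mu2}.$$
In the coordinates $(s,u,v)$, the operator $2\Theta$ is the Euler operator of $v$ minus that of $u$. This links the two parts of the main theorem of \cite{Men}: the hypergeometric vector is a Hahn polynomial in $\Theta$ applied to the Bessel vector of $V^{0,0}$.
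\end{nnexam}

\section{Vectors given by a single Bessel function}\label{sec-single}

\noindent Because of \eqref{eq-rec}, a sum such as \eqref{eq-general} might collapse to one term even when $P$ is not bihomogeneous. We now determine when this happens. Throughout the section, $\mu=i\lambda$ with $\lambda\in\R$.

\begin{nndef}
A non-zero vector $f$ is given by a single Bessel function if
$$\fou f(s,u,v)=R(s,u,v)\,\Vert z\Vert^{\epsilon'}\Vert\zeta\Vert^{\epsilon}\,K_\rho(2\Vert z\Vert\Vert\zeta\Vert)$$
wherever the right-hand side is defined. Here $z$ and $\zeta$ are as in \eqref{eq-dictionary}, the numbers $\epsilon',\epsilon,\rho\in\C$ are arbitrary, and $R$ is a complex-valued rational function of the real coordinates of $(s,u,v)$.
\end{nndef}

\subsection{A problem in one variable}
\
\vskip 8pt
\noindent Let $h\in\harm^a(\C^n)\otimes\harm^b(\C^n)$, $A=a+n$ and $B=b+n$. Consider the polynomial $P=h(z,w)\,\Phi_j^{A,B}(\Vert z\Vert^2,\Vert w\Vert^2)$, and set
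$$d=\frac{A-B}2,\qquad\nu=\frac\mu2+d,\qquad\gamma_{p,q}=\frac{(-1)^{j-p-q}}{p!\,q!\,(j-p-q)!\,(A)_p(B)_q}.$$
Formulas \eqref{eq-general} and \eqref{eq-laplace} give
$$\widehat{f_P}=\frac{(-i)^b\,h(z,\zeta)}{\Gamma(\sigma)\sqrt{c_j^{A,B}}}\sum_{p+q\leq j}\gamma_{p,q}\,\Vert z\Vert^{2p}\Vert\zeta\Vert^{2q}\,\kappa_{\nu+p-q}.$$
For unit vectors $z_0,\zeta_0$ and $y>0$, the value $\widehat{f_P}(z_0,y\zeta_0)$ is thus a non-zero constant times $h(z_0,\zeta_0)\,y^{b+\nu}\Lambda(y)$, where
\begin{equation}\label{eq-Lambda}
\Lambda(y)=\sum_{p+q\leq j}\gamma_{p,q}\,y^{p+q}K_{\nu+p-q}(2y).
\end{equation}

\begin{prop}\label{prop-radial}
Suppose that $\Lambda(y)=S(y)K_\rho(2y)$, where $\rho\in\nu+\Z$ and $S$ is a Laurent polynomial such that $S(-y)=(-1)^{\rho-\nu}S(y)$. Then $j=0$, $\rho=\pm\nu$, and $\rho-\nu$ is even.
\end{prop}
\begin{pf}
\textit{Step 1: behaviour at infinity.} Put $N=2j+A+B-2>0$. For $p+q=j$, the numbers $\gamma_{p,q}$ are positive and proportional to $\binom{j+A-1}q\binom{j+B-1}p$. By Vandermonde's identity, their sum is $c_j^{A,B}$ and the mean of $q$ for these weights is
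$$\frac{j(j+A-1)}N=\frac{j(N+2d)}{2N}.$$
Moreover, $\gamma_{p,q-1}=-q(q+B-1)\gamma_{p,q}$ when $p+q=j$ and $q\geq1$. So \eqref{eq-K-infinity} gives
$$\frac{\Lambda(y)}{K_0(2y)}=c_j^{A,B}\,y^j\left(1+\frac{\Xi}{4y}+O(y^{-2})\right),$$
where $\Xi$ is the mean, for the same weights, of
$$(\nu+j-2q)^2-4q(q+B-1)=(\nu+j)^2-2q(\mu+N).$$
The same quotient equals $S(y)\big(1+\frac{\rho^2}{4y}+O(y^{-2})\big)$. So $S$ has degree $j$, and by parity it has no term of degree $j-1$. It follows that $\rho-\nu\equiv j\ [2]$ and
\begin{equation}\label{eq-rho}
\rho^2=\Xi=\nu^2-j(N-j)-\frac{2jd\mu}N.
\end{equation}
If $j=0$, we are done. Assume $j\geq1$ and write $\rho=\frac\mu2+d'$, with $d'$ real. As $\mu$ is imaginary, the real part of \eqref{eq-rho} reads $d'^2=d^2-j(N-j)$. Hence $|d'|<|d|$. Exchanging $A$ and $B$ while changing the signs of $\mu$ and $\rho$ preserves $\Lambda$ and $K_\rho$. So we may assume $d>|d'|$.
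\vskip 8pt
\noindent\textit{Step 2: behaviour at the origin.} By \eqref{eq-K-zero}, the terms of \eqref{eq-Lambda} with $q\geq1$ are $o(y^{-d})$. The Chu--Vandermonde sum then gives
$$\lim_{y\to0}y^\nu\Lambda(y)=\frac12\sum_{p=0}^j\gamma_{p,0}\,\Gamma(\nu+p)=\frac{(-1)^j\,\Gamma(\nu)\,(A-\nu)_j}{2\,j!\,(A)_j}.$$
This limit is non-zero, because $\mathrm{Re}(A-\nu)=\frac{A+B}2>0$. Let $\ell$ be the lowest exponent in $S$. Since $\Lambda(y)=O(y^{\ell-|d'|}|\log y|)$, we get $\ell\leq|d'|-d<0$.
\vskip 8pt
\noindent\textit{Step 3: analytic continuation.} Replace $y$ by $e^{i\pi}y$ in the identity $\Lambda(y)=S(y)K_\rho(2y)$, and subtract $e^{-i\pi\nu}$ times that identity. By \eqref{eq-K-monodromy} and the parity of $S$, all the functions $K$ cancel, and there remains
$$\sum_{p+q\leq j}\gamma_{p,q}\,(-y)^{p+q}I_{\nu+p-q}(2y)=S(-y)\,I_\rho(2y).$$
By \eqref{eq-I}, the left-hand side is $O(y^d)$ as $y\to0$. The first non-zero term of the series of $I_\rho$ has exponent $\rho$ or $-\rho$, so $|I_\rho(2y)|\geq Cy^{|d'|}$ for small $y$, with $C>0$. Hence $\ell\geq d-|d'|>0$. This contradicts Step 2.
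\end{pf}

\subsection{The criterion}
\
\begin{thm}\label{thm-single}
Let $\mu=i\lambda$ and let $P\in\pol^{l,l'}$ be non-zero.
\begin{itemize}
\item If $\lambda\neq0$ or $\delta$ is odd, then $f_P$ is given by a single Bessel function if and only if $P$ is bihomogeneous, that is, one of the polynomials described in Theorem \ref{thm-list}.
\item If $\lambda=0$ and $\delta$ is even, this happens if and only if $P$ is the sum of two harmonic bihomogeneous polynomials, possibly zero, of opposite excesses.
\end{itemize}
\end{thm}
\begin{pf}
The conditions are sufficient by Corollary \ref{cor-one}. In the second case, we use that the excess $e$ is even and that $\kappa_{-e/2}=(\Vert z\Vert/\Vert\zeta\Vert)^e\,\kappa_{e/2}$. Conversely, let $R,\epsilon',\epsilon,\rho$ be as in the definition.
\vskip 8pt
\noindent\textit{Step 1: the possible orders.} Fix a generic $z=(1,u)$. Choose non-zero orthogonal vectors $\zeta_0,\zeta_1$ such that $R$ restricts to a non-zero rational function on the real line $\zeta=\zeta_0+t\zeta_1$. On this line, $y=\Vert z\Vert\Vert\zeta\Vert$ is the square root of a quadratic polynomial in $t$ with two distinct roots. Let $\mon$ be analytic continuation in $t$ once around one of these roots. It fixes rational functions of $t$ and replaces $y$ by $e^{i\pi}y$. By \eqref{eq-K-monodromy}, the minimal polynomial of $\mon$ on $y^\epsilon K_\rho(2y)$, and hence on $\widehat{f_P}$, is
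$$\big(\mon-e^{i\pi(\epsilon-\rho)}\big)\big(\mon-e^{i\pi(\epsilon+\rho)}\big).$$
For the same reason, $(\mon-1)(\mon-e^{i\pi(\mu+\delta)})$ annihilates each term of \eqref{eq-general}. So the two polynomials coincide. After replacing $\rho$ by $-\rho$ if necessary, we have $\epsilon-\rho\in2\Z$ and $\rho\in\frac{\mu+\delta}2+\Z$.
\vskip 8pt
\noindent\textit{Step 2: the coefficient lies in $\mathcal A$.} By Step 1, $\widehat{f_P}/\kappa_\rho$ is rational in $\zeta$ for generic $z=(1,u)$. A change of variables gives
$$\widehat{f_P}(cz,\zeta/\bar c)=\left(\frac c{|c|}\right)^{-\delta}|c|^{-\mu}\,\widehat{f_P}(z,\zeta),\qquad\kappa_\rho(cz,\zeta/\bar c)=|c|^{-2\rho}\kappa_\rho(z,\zeta).$$
So this quotient is rational in $\zeta$ for all $z$ in a dense subset of $\C^n$. By Corollary \ref{cor-two}, $R_1=0$ and $\widehat{f_P}=R_0\,\kappa_\rho$ with $R_0\in\mathcal A$.
\vskip 8pt
\noindent\textit{Step 3: reduction to one variable.} By Proposition \ref{prop-sep},
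$$P=\sum_{a+b+2j=k}P_{a,b},\qquad P_{a,b}=h_{a,b}(z,w)\,\Phi_j^{a+n,b+n}(\Vert z\Vert^2,\Vert w\Vert^2),$$
with $h_{a,b}\in\harm^a(\C^n)\otimes\harm^b(\C^n)$. This is the isotypic decomposition of $P$ under $\org(2n)\times\org(2n)$. This group commutes with the map $P\mapsto\widehat{f_P}$, fixes $\kappa_\rho$, and acts locally finitely on $\mathcal A$. Hence $\widehat{f_{P_{a,b}}}=R_{a,b}\,\kappa_\rho$, where $R_{a,b}\in\mathcal A$ has parity $(-1)^b$ in $\zeta$.

If $h_{a,b}\neq0$, choose unit vectors with $h_{a,b}(z_0,\zeta_0)\neq0$ and evaluate at $(z_0,y\zeta_0)$. We obtain $\Lambda(y)=S(y)K_\rho(2y)$, where $\nu=\frac{\mu+a-b}2$ and $S$ is a constant multiple of $y^{\rho-\nu-b}R_{a,b}(z_0,y\zeta_0)$. Proposition \ref{prop-radial} applies. It gives $j=0$, so $P_{a,b}$ is harmonic and bihomogeneous. It also gives either $\nu=\rho$, or $\nu=-\rho$ with $\nu\in\Z$. The second possibility requires $\lambda=0$ and $a-b$ even, hence $\delta$ even. Writing $\rho=\frac{\mu+e}2$, we conclude that $a-b=e$ in the first case of the theorem, and $a-b=\pm e$ in the second.
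\end{pf}
\noindent This proves Item (4) of the main results.

\begin{nnsrem} \
\begin{itemize}
\item Let $\lambda\neq0$. If $l-l'>|\delta|$, the only orders of single Bessel functions in $V^{l,l'}$ are $\frac{i\lambda+\delta}2$ and $\frac{i\lambda-\delta}2$, up to sign. For $l\geq1$, the bi-invariant vector of $V^{l,l}$ vanishes identically neither on $z=0$ nor on $w=0$. It is not bihomogeneous, so it needs two Bessel functions.
\item Theorem \ref{thm-single} does not extend to all complex $\mu$. For $\delta=0$ and $P=\Vert z\Vert^2-\Vert w\Vert^2\in\pol^{2,0}$, formulas \eqref{eq-general} and \eqref{eq-rec} give
$$\Gamma(\sigma)\,\widehat{f_P}=\left(\tfrac\mu2-n\right)\kappa_{\frac\mu2}+2\Vert\zeta\Vert^2\kappa_{\frac\mu2-1},$$
which has a single term when $\mu=2n$.
\end{itemize}
\end{nnsrem}

\section{Appendix: Bessel functions and Jacobi polynomials}

\noindent The following facts can be found in Chapters 10 and 18 of \cite{NIST}. The modified Bessel function of the first kind is given by
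\begin{equation}\label{eq-I}
I_\rho(2y)=\sum_{p\geq0}\frac{y^{\rho+2p}}{p!\,\Gamma(\rho+p+1)}.
\end{equation}
For $y>0$, the function $K_\rho=K_{-\rho}$ is given by
\begin{equation}\label{eq-K-integral}
K_\rho(2y)=\frac12\int_0^\infty t^{\rho-1}e^{-y(t+1/t)}\,dt.
\end{equation}

\begin{prop}[Asymptotics]
As $y\to+\infty$,
\begin{equation}\label{eq-K-infinity}
\frac{K_\rho(2y)}{K_0(2y)}=1+\frac{\rho^2}{4y}+O(y^{-2}).
\end{equation}
As $y\to0^+$,
\begin{equation}\label{eq-K-zero}
\begin{aligned}
K_\rho(2y)&=O\big(y^{-|\mathrm{Re}\,\rho|}\,|\log y|\big)&&\text{for all }\rho,\\
K_\rho(2y)&\sim\tfrac12\Gamma(\rho)\,y^{-\rho}&&\text{if }\mathrm{Re}\,\rho>0.
\end{aligned}
\end{equation}
\end{prop}

\begin{prop}[Analytic continuation]
For every $\rho\in\C$, the functions $I_\rho$ and $K_\rho$ are linearly independent, and
\begin{equation}\label{eq-K-monodromy}
I_\rho(e^{i\pi}y)=e^{i\pi\rho}I_\rho(y),\qquad K_\rho(e^{i\pi}y)=e^{-i\pi\rho}K_\rho(y)-i\pi I_\rho(y).
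\end{equation}
\end{prop}

\noindent The explicit sum for the Jacobi polynomials can be written
$$P_j^{(B-1,A-1)}(2\tau-1)=(A)_j(B)_j\sqrt{c_j^{A,B}}\;\Phi_j^{A,B}(\tau,1-\tau).$$
The square of the left-hand side, integrated on $[0,1]$ against the weight $\tau^{A-1}(1-\tau)^{B-1}$, gives
$$\frac{\Gamma(j+A)\,\Gamma(j+B)}{(2j+A+B-1)\,j!\,\Gamma(j+A+B-1)}.$$
By homogeneity, this is equivalent to
\begin{equation}\label{eq-jacobi-norm}
\int_0^\infty\!\!\int_0^\infty\Phi_j^{A,B}(X,Y)^2\,\frac{X^{A-1}Y^{B-1}e^{-X-Y}}{\Gamma(A)\,\Gamma(B)}\,dX\,dY=1.
\end{equation}

\end{document}
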